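\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Pol}{\mathsf P}
\newcommand{\pp}{\mathsf p}
\newcommand{\kk}{\mathsf k}
\newcommand{\form}{\mathfrak p}
\newcommand{\F}{\mathfrak F}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{\sc Co-polyharmonic Gaussian Fields\\ and Liouville Quantum Gravity Measures\\ in Even Dimension: A Short Proof}
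\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Dello Schiavo, Herry, Kopfer and Sturm \cite{DHKS} extended the Gaussian Free Field and the Liouville measure from surfaces to all \emph{admissible} manifolds. These are the closed manifolds $(M,g)$ of even dimension $n$ on which the critical GJMS operator $\Pol_g$ is positive modulo constants. Their main result is a chain of theorems, leading from an estimate for the Green kernel of $\Pol_g$ to the conformal anomaly of the Polyakov--Liouville measure. This paper gives a short proof of that chain, for every admissible manifold and every subcritical parameter. It uses no result of \cite{DHKS} and no result on Gaussian multiplicative chaos. Throughout, $g'=e^{2\varphi}g$ with $\varphi$ smooth.

\head{Co-polyharmonic Gaussian fields}
The normalized Green kernel of $\Pol_g$ satisfies
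\[
\Big|k_g(x,y)-\log\frac1{d(x,y)}\Big|\le C
\]
(Thm.~\ref{t:kernel}). It is the covariance of a Gaussian field $h$ whose law is conformally invariant modulo additive constants (Thm.~\ref{t:field}). These are Theorems 2.19, 3.2 and 3.13 of \cite{DHKS}.

\head{Liouville Quantum Gravity measures}
For $|\gamma|<\sqrt{2n}$, the renormalized exponentials of the eigenfunction truncations of $\gamma h$ converge almost surely to a measure $\mu_g^{\gamma h}$. This measure obeys the shift and Campbell formulas, has moments of all orders $p\in(-\infty,2n/\gamma^2)$, and does not charge $H^s$-polar sets for $s>\gamma^2/4$ (Thm.~\ref{t:lqg}). With $h'=h-\av h_{g'}$, its adjusted version satisfies
\[
\bar\mu^{\gamma h'}_{g'}=e^{-\gamma\av h_{g'}}\,e^{(n+\gamma^2/2)\varphi}\,\bar\mu^{\gamma h}_g
\]
(Thm.~\ref{t:conf}). These are Theorems 4.1, 4.14, 4.15, 4.20 and 5.2 of \cite{DHKS}.

\head{Polyakov--Liouville measure}
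The plain and the adjusted Polyakov--Liouville measures are finite under a sign condition on the total $Q$-curvature (Thm.~\ref{t:finite}). For the right couplings they are conformally quasi-invariant, with explicit anomalies (Thm.~\ref{t:anomaly}). These are Theorems 6.5, 6.7, 6.11 and 6.12 of \cite{DHKS}.

The remaining topics of \cite{DHKS} are not treated here. They are the examples of admissible manifolds, other approximation schemes, the applications to Liouville Brownian motion and random GJMS operators, and the variation of the determinant prefactor in dimensions $2$ and $4$.

\head{The simplification}
The hard probabilistic statements are nontriviality in the whole subcritical range and the existence of positive and negative moments. In \cite{DHKS} they are quoted from the theory of multiplicative chaos. Here they follow from two short arguments.
\begin{enumerate}[$(a)$]
\item One induction bounds the mass of balls in $L^p$ for all $0<p<2n/\gamma^2$ (Prop.~\ref{p:balls}). It starts from H\"older's inequality, and each step is one Cameron--Martin shift. Convergence and nontriviality then follow from the $L^p$ martingale theorem. No comparison inequality, scale-invariant reference field or thick-point truncation is needed.
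\item Once finitely many modes are removed, the normalized mass is close to $1$. Its logarithm has a log-concave distribution function, and this forces negative moments of any prescribed order (\S\ref{s:neg}).
\end{enumerate}
The conformal rule for the measure is read off from the Campbell formula, without passing to a limit. A single computation gives both anomalies.

\head{Probabilistic context}
Multiplicative chaos goes back to Kahane \cite{Kah}. The closest elementary construction is Berestycki's \cite{Ber}, which removes thick points and estimates a second moment; it does not give the higher moments. The usual route to those combines Kahane's convexity inequality with scaling, see \cite{RV,Aru,BP}.

Several ingredients below are borrowed. Size-biasing is due to Kahane and Peyri\`ere \cite{KP}, and is used for moment bounds in \cite{BP} and \cite[App.~B]{Bert}. The H\"older step is the change-of-measure bound for fractional moments from the theory of disordered systems \cite{DGLT}. Passing from mollifiers to eigenfunctions by conditioning comes from \cite{DS,Ber}. For the characterization by the Campbell formula, and for splitting the field into two independent ones, see Shamov \cite{Sha} and Aru \cite{Aru}.

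Negative moments were obtained in \cite{RV,DS,GHSS} by bootstrapping. The argument closest to $(b)$ is that of Liu and Xie \cite{LX}, who use convexity of the logarithm of the mass together with Ehrhard's inequality; compare \cite{PV}. Their bounds are quantitatively stronger. The point of $(b)$ is that plain log-concavity suffices for finiteness.

\head{Geometric context}
In \cite{DHKS} the kernel estimate is derived from sharp heat kernel bounds and resolvent expansions. We use the classical logarithmic parametrix instead, as do Chang and Yang \cite{CY} for $n=4$ and Ndiaye \cite[Lem.~2.1]{Ndi} in general, and claim no novelty for it. A single step of the parametrix is enough, because the error is absorbed by the same Sobolev embedding that ends the proof in \cite{DHKS}. The treatment of the zero mode and the shift in Section~\ref{s:PL} follow \cite{DKRV,GRV,Cer,DHKS}.

\section{Co-polyharmonic operators and Gaussian measures}

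Let $(M,g)$ be closed, connected and of even dimension $n$. We write $dx$ for $d\vol_g(x)$, $V$ for the total volume, $R$ for the diameter and $B_r(x)$ for closed balls. Thus $\vol_g(B_r(x))\asymp r^n$ for $0<r\le R$.

Distributions are regarded as generalized functions, with the pairing $\pair fu_g$ extending $\int fu\,dx$. In particular $\pair fu_{g'}=\pair f{e^{n\varphi}u}_g$. Put
\[
\av f_g=V^{-1}\pair f1_g,\qquad \pi_gf=f-\av f_g .
\]
We call $f$ \emph{grounded} if $\av f_g=0$, and $\mathring H^s$ denotes the grounded part of the Sobolev space $H^s$. The index $g$ is dropped when only one metric is involved.

\subsection{The operators}

We need only the basic properties of the GJMS operator $\Pol_g$ and of Branson's curvature $Q_g\in\mathcal C^\infty(M)$, see \cite{GJMS,Bra,GZ}. The operator $\Pol_g$ is a symmetric differential operator with smooth coefficients and principal part $(-\Delta_g)^{n/2}$, and $\Pol_g1=0$. Both objects are natural under isometries, and
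\begin{equation}\label{e:cov}
\Pol_{g'}=e^{-n\varphi}\,\Pol_g,\qquad e^{n\varphi}Q_{g'}=Q_g+\Pol_g\varphi .
\end{equation}
Set
\[
a_n=\frac{2}{(4\pi)^{n/2}\,\Gamma(n/2)},\qquad \pp_g=a_n\Pol_g,\qquad \form(u,v)=\pair u{\pp_gv}_g .
\]
The constant is the one in the classical identity $a_n(-\Delta)^{n/2}\log\frac1{|z|}=\delta_0$ on $\R^n$. By \eqref{e:cov}, the form $\form$ depends only on the conformal class.

From now on $(M,g)$ is \emph{admissible}: $\form(u,u)>0$ for all nonconstant smooth $u$. Then so is $(M,g')$. By standard elliptic theory \cite{Shu}, $L^2$ has an orthonormal basis $(\psi_j)_{j\ge0}$ of smooth eigenfunctions of $\pp$, with eigenvalues $0=\nu_0<\nu_1\le\nu_2\le\cdots$, and
\[
\|f\|_{H^s}^2\asymp\sum_{j\ge0}(1+\nu_j)^{2s/n}\pair f{\psi_j}^2,\qquad s\in\R .
\]
Hence $\kk f=\sum_{j\ge1}\nu_j^{-1}\pair f{\psi_j}\psi_j$ is bounded from $H^s$ to $\mathring H^{s+n}$, and $\kk\pp=\pp\kk=\pi$. The truncations
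\[
f_\ell=\sum_{j=0}^\ell\pair f{\psi_j}\,\psi_j
\]
converge to $f$ in $H^s$ if $f\in H^s$, and uniformly if $f$ is smooth.

\subsection{Two facts on Gaussian measures}

\begin{enumerate}
\item[(CM)] \emph{Cameron--Martin formula} \cite[Ch.~14]{Jan}. Let a field $h$ and a real variable $X$ be centered and jointly Gaussian. Then for measurable $G\ge0$,
\[
\E\big[e^{X-\E X^2/2}\,G(h)\big]=\E\big[G(h+\E[Xh])\big].
\]
\item[(LC)] \emph{Log-concavity} \cite{Pre}. For the standard Gaussian measure $\mathcal N$ on $\R^N$, closed convex sets $A,B$ and $0<\theta<1$,
\[
\mathcal N\big((1-\theta)A+\theta B\big)\ge\mathcal N(A)^{1-\theta}\,\mathcal N(B)^\theta .
\]
\end{enumerate}

\section{Kernel estimates}

The Green kernel is $k_g(x,\cdot)=\kk_g\delta_x=\sum_{j\ge1}\nu_j^{-1}\psi_j(x)\psi_j$. Its truncations are denoted by $k_\ell(x,\cdot)$.

\begin{theorem}\label{t:kernel}
The function $k_g(x,y)-\log\frac1{d(x,y)}$ extends continuously to $M\times M$. In particular, it is bounded.
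\end{theorem}

\begin{proof}
Put $L_x=\chi(d(x,\cdot))\log\frac1{d(x,\cdot)}$, where the smooth cutoff $\chi$ equals $1$ near $0$ and is supported below the injectivity radius. In normal coordinates $z$ centered at $x$,
\[
\pp=a_n(-\Delta_{\R^n})^{n/2}+\sum_{|\alpha|<n}b_\alpha\,\partial^\alpha+\sum_{|\alpha|=n}\sum_i b_{\alpha i}\,z_i\,\partial^\alpha ,
\]
because $g_{ij}(0)=\delta_{ij}$. The coefficients are smooth and, by compactness, bounded uniformly in $x$.

The first term maps $\log\frac1{|z|}$ to $\delta_x$. For $|\alpha|<n$, the distribution $\partial^\alpha\log|z|$ is a locally integrable function of size $O(|z|^{1-n})$. For $|\alpha|=n$, the same is true of
\[
z_i\,\partial^\alpha\log|z|=\partial^\alpha(z_i\log|z|)-\alpha_i\,\partial^{\alpha-e_i}\log|z| .
\]
Therefore $\pp L_x=\delta_x+f_x$ with $|f_x|\le C\,d(x,\cdot)^{1-n}$.

The functions $f_x$ are thus bounded in $L^{2n/(2n-1)}$. By the dual of the Sobolev embedding $H^{(n-1)/2}\subset L^{2n}$, they are bounded in $H^{-(n-1)/2}$. Applying $\kk$, we find that
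\[
k(x,\cdot)-L_x=-\av{L_x}-\kk f_x
\]
is bounded in $H^{(n+1)/2}$, which embeds compactly into $\mathcal C(M)$. The left-hand side depends continuously on $x$ as a distribution, hence by compactness also in $\mathcal C(M)$. Finally, $L_x(y)-\log\frac1{d(x,y)}$ is continuous on $M\times M$.
\end{proof}

Let $r_g(x)$ be the value of this extension at $(x,x)$. To describe conformal changes, put
\begin{equation}\label{e:notation}
\omega=\frac{e^{n\varphi}}{\vol_{g'}(M)},\qquad b=\kk_g\omega,\qquad \sigma^2=\pair b\omega_g,\qquad \bar\varphi=2b-\sigma^2 .
\end{equation}
Note that $\av f_{g'}=\pair f\omega_g$, that $\av{k_g(x,\cdot)}_{g'}=b(x)$, and that $\pp_gb=\omega-1/V$.

\begin{lemma}\label{l:kernel}
We have
\[
k_{g'}(x,\cdot)=\pi_{g'}\big(k_g(x,\cdot)-b\big)\qquad\text{and}\qquad r_{g'}=r_g+\varphi-\bar\varphi .
\]
\end{lemma}

\begin{proof}
By \eqref{e:cov}, $k_{g'}(x,\cdot)$ is the unique $g'$-grounded solution of $\pp_gu=\delta_x-\omega$, where $\delta_x$ refers to $g$. Since $k_g(x,\cdot)-b$ solves this equation, the first formula follows. Explicitly, it reads
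\[
k_{g'}(x,y)=k_g(x,y)-b(x)-b(y)+\sigma^2 .
\]
Now let $y\to x$ and use $d_{g'}(x,y)/d_g(x,y)\to e^{\varphi(x)}$.
\end{proof}

\section{The co-polyharmonic Gaussian field}

\begin{definition}
Fix $\varepsilon>0$. A \emph{co-polyharmonic Gaussian field} is a centered Gaussian element $h$ of $\mathring H^{-\varepsilon}$ such that $\E[\pair hu\pair hv]=\pair{\kk u}v$ for all smooth $u,v$. The \emph{ungrounded law} $\widehat\bnu_g$ is the image of $\Prob\otimes da$ under $(h,a)\mapsto h+a$, where $da$ is Lebesgue measure on $\R$.
\end{definition}

\begin{theorem}\label{t:field}
Such a field exists, is unique in law, and almost surely lies in $\mathring H^{-s}$ for every $s>0$. The field $h'=h-\av h_{g'}$ is co-polyharmonic for $g'$, and $\widehat\bnu_{g'}=\widehat\bnu_g$.
\end{theorem}

\begin{proof}
For any such field, the variables $\xi_j=\sqrt{\nu_j}\,\pair h{\psi_j}$, $j\ge1$, are independent standard normals. This gives uniqueness. Conversely, the series $h=\sum_{j\ge1}\nu_j^{-1/2}\xi_j\psi_j$ has the required covariance. It converges almost surely in $H^{-s}$ for each $s>0$, since by Sobolev embedding
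\[
\sum_{j}(1+\nu_j)^{-1-2s/n}\asymp\int_M\|\delta_x\|^2_{H^{-n/2-s}}\,dx<\infty .
\]

The grounded smooth functions are exactly the functions $\pp v$ with $v$ smooth. So a grounded centered Gaussian field is co-polyharmonic if and only if $\pair h{\pp v}$ has variance $\form(v,v)$ for all smooth $v$. By \eqref{e:cov}, $\pair{h'}{\pp_{g'}v}_{g'}=\pair h{\pp_gv}_g$, which proves the claim about $h'$. The last claim follows from the translation invariance of $da$.
\end{proof}

By (CM) and the translation invariance of $da$, for smooth $\Phi$ and measurable $G\ge0$,
\begin{equation}\label{e:girsanov}
\int G(f+\Phi)\,d\widehat\bnu(f)=\int G(f)\,e^{\pair f{\pp\Phi}-\form(\Phi,\Phi)/2}\,d\widehat\bnu(f).
\end{equation}

\section{The Liouville Quantum Gravity measure}

Let $0<|\gamma|<\sqrt{2n}$; the case $\gamma=0$ is trivial. For $f\in H^{-\varepsilon}$ put
\[
d\mu_\ell^{\gamma f}(x)=\exp\Big(\gamma f_\ell(x)-\frac{\gamma^2}2k_\ell(x,x)\Big)\,dx .
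\]
Let $\mu_g^{\gamma f}$ be the weak limit of these measures if it exists, and $0$ otherwise. This defines a Borel map from $H^{-\varepsilon}$ to the finite measures on $M$. For smooth $\phi$ we have $\phi_\ell\to\phi$ uniformly, and so
\begin{equation}\label{e:shift}
\mu_g^{\gamma(f+\phi)}=e^{\gamma\phi}\,\mu_g^{\gamma f}\qquad\text{for all }f\in H^{-\varepsilon},\ \phi\in\mathcal C^\infty(M).
\end{equation}
We abbreviate $\mu_\ell=\mu_\ell^{\gamma h}$, $\mu=\mu_g^{\gamma h}$, $\mu(u)=\int u\,d\mu$ and $\F_\ell=\sigma(\xi_1,\dots,\xi_\ell)$. The measure $\mu$ is the \emph{plain Liouville Quantum Gravity measure}.

\begin{theorem}\label{t:lqg}
\begin{enumerate}[$(i)$]
\item Almost surely, $\mu_\ell\to\mu$ weakly. For every Borel $u\in L^1(\vol)$ we have $\mu_\ell(u)=\E[\mu(u)\mid\F_\ell]$, so $\mu_\ell(u)\to\mu(u)$ almost surely and in $L^1(\Prob)$.
\item For all Borel $F\ge0$,
\begin{equation}\label{e:campbell}
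\E\int F(h,x)\,d\mu(x)=\int\E\big[F(h+\gamma k(x,\cdot),x)\big]\,dx .
\end{equation}
Up to null sets, $\mu$ is the only measure-valued Borel function of $h$ with this property.
\item $\E[\mu(A)^p]<\infty$ for all $p\in(-\infty,2n/\gamma^2)$ and all Borel sets $A$ of positive volume. In particular, $\mu$ almost surely has full support.
\item For almost every $h$, the identity on smooth functions extends to a bounded map $\mathring H^{n/2}\to L^2(\mu)$, $\phi\mapsto\tilde\phi$, and $\mu^{\gamma(h+\phi)}=e^{\gamma\tilde\phi}\mu$ for every $\phi\in\mathring H^{n/2}$.
\item Almost surely, for every $s>\gamma^2/4$, the measure $\mu$ vanishes on all Borel sets of zero $H^s$-capacity.
\end{enumerate}
\end{theorem}

Parts $(iv)$ and $(v)$ are not used in the rest of the paper.

\subsection{The mass of small balls}

Fix a smooth $\eta\ge0$ that equals $1$ near $0$ and is supported in $[0,c]$, with $cR$ below the injectivity radius. For $0<r\le R$, let $\rho_{x,r}$ be the probability density proportional to $\eta(d(x,\cdot)/r)$. It is smooth, supported in $B_r(x)$ and bounded by $Cr^{-n}$. Put $h^r(x)=\pair h{\rho_{x,r}}$.

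\begin{lemma}\label{l:cov}
Uniformly in $x,y\in M$ and $0<\delta\le r\le R$,
\[
\E\big[h^r(x)h^\delta(y)\big]=\log\frac1{d(x,y)\vee r}+O(1).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t:kernel} we may replace $k$ by $\log\frac1d$. Let $I(w)=\int\log\frac1{d(z,w)}\,\rho_{x,r}(z)\,dz$. If $d(x,w)\ge2r$, then $d(z,w)/d(x,w)\in[\frac12,\frac32]$ on $B_r(x)$. Otherwise,
\[
0\le I(w)-\log\frac1{3r}\le Cr^{-n}\int_{B_{3r}(w)}\log\frac{3r}{d(z,w)}\,dz\le C .
\]
In both cases $I(w)=\log\frac1{d(x,w)\vee r}+O(1)$. Now integrate against $\rho_{y,\delta}$. On its support, $d(x,w)\vee r$ is within a factor $2$ of $d(x,y)\vee r$.
\end{proof}

Define
\[
d\lambda_\delta(y)=\exp\Big(\gamma h^\delta(y)-\frac{\gamma^2}2\E[h^\delta(y)^2]\Big)\,dy,\qquad \alpha(p)=n-\frac{\gamma^2}2(p-1),
\]
and write $\|X\|_p=\E[|X|^p]^{1/p}$ for all $p>0$.

\begin{proposition}\label{p:balls}
For $0<p<2n/\gamma^2$ there is a constant $C$ such that
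\[
\|\lambda_\delta(B_r(x))\|_p\le C\,r^{\alpha(p)}\qquad\text{for all }x\in M,\ 0<\delta\le R,\ r\ge\delta .
\]
\end{proposition}

\begin{proof}
Since $\alpha(p)>0$, we may assume $r\le R$. Write $B=B_r(x)$ and $\lambda=\lambda_\delta$. We argue by induction on $\lceil p\rceil$. The case $p=1$ is clear, because $\E\lambda=\vol$.

\smallskip\noindent\emph{The case $p<1$.}
Let $X=h^r(x)$ and $a=\gamma(1-p)$. By H\"older's inequality,
\[
\E[\lambda(B)^p]\le\E\big[\lambda(B)e^{-aX}\big]^p\;\E\big[e^{\gamma pX}\big]^{1-p}.
\]
By Lemma~\ref{l:cov}, both $\E X^2$ and $\E[Xh^\delta(y)]$, for $y\in B$, equal $\log\frac1r+O(1)$. Hence $\E[e^{\gamma pX}]\le Cr^{-\gamma^2p^2/2}$, and
\[
\E\big[\lambda(B)e^{-aX}\big]=\int_B\exp\Big(\frac{a^2}2\E X^2-a\gamma\,\E[Xh^\delta(y)]\Big)\,dy\le C\,r^{\,n+\gamma^2(1-p^2)/2}.
\]
The resulting exponent of $r$ is
\[
pn+\frac{\gamma^2}2\big(p(1-p^2)-p^2(1-p)\big)=p\,\alpha(p).
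\]

\smallskip\noindent\emph{From $p-1$ to $p>1$.}
Write $\lambda(B)^p=\int_B\lambda(B)^{p-1}\,d\lambda(y)$ and apply (CM) with $X=\gamma h^\delta(y)$. This gives
\[
\E[\lambda(B)^p]=\int_B\E\big[S_y^{\,p-1}\big]\,dy,\qquad S_y=\int_Be^{\gamma^2\E[h^\delta(y)h^\delta(z)]}\,d\lambda(z).
\]
For $y,z\in B$ we have $d(y,z)\vee\delta\le2r$. So by Lemma~\ref{l:cov},
\[
S_y\le C\sum_t t^{-\gamma^2}\,\lambda(B_t(y)),
\]
where $t$ runs through those of the radii $2r,r,r/2,\dots$ that are at least $\delta$. By the induction hypothesis, the term with index $t$ has $\|\cdot\|_{p-1}$ at most $Ct^\kappa$, where
\[
\kappa=\alpha(p-1)-\gamma^2=n-\frac{\gamma^2p}2>0 .
\]
The functional $\|\cdot\|_{p-1}^\theta$ is subadditive for $\theta=\min(1,p-1)$. Summing the geometric series therefore gives $\|S_y\|_{p-1}\le Cr^\kappa$. Consequently
\[
\E[\lambda(B)^p]\le C\,r^{\,n+(p-1)\kappa}=C\,r^{\,p\,\alpha(p)} .\qedhere
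\]
\end{proof}

\subsection{Convergence and the Campbell formula}

\begin{proof}[Proof of Theorem~\ref{t:lqg} $(i)$, $(ii)$, and $(iii)$ for $p\ge0$]
Let $h_\ell^\delta(y)=\pair{h_\ell}{\rho_{y,\delta}}$. Since $h-h_\ell$ is independent of $\F_\ell$, for every Borel set $B$ we have
\[
\E[\lambda_\delta(B)\mid\F_\ell]=\int_B\exp\Big(\gamma h_\ell^\delta(y)-\frac{\gamma^2}2\E[h^\delta_\ell(y)^2]\Big)\,dy .
\]
As $\delta\to0$ the right-hand side tends to $\mu_\ell(B)$, because $\psi_1,\dots,\psi_\ell$ are continuous. Fatou's lemma, Jensen's inequality and Proposition~\ref{p:balls} give
\begin{equation}\label{e:balls}
\sup_\ell\|\mu_\ell(B_r(x))\|_p\le C\,r^{\alpha(p)},\qquad r>0,\quad 1\le p<2n/\gamma^2 .
\end{equation}

Take $r=R$ and $p>1$. For $u\in\mathcal C(M)$, the $(\F_\ell)$-martingale $\mu_\ell(u)$ is then bounded in $L^p$, so it converges almost surely and in $L^p$. Applying this to a countable dense set of functions containing $1$ shows that $\mu_\ell$ converges weakly almost surely. For $A\in\F_\ell$, the finite measures $\E[\mathbf 1_A\,\mu]$ and $\E[\mathbf 1_A\,\mu_\ell]$ agree on continuous functions, and hence coincide. This proves $(i)$. By Fatou's lemma, \eqref{e:balls} also holds for $\mu$, which gives $(iii)$ for $p\ge0$.

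Next let $F(f,x)=G(f_\ell)\,u(x)$ with $G$ and $u$ bounded. By $(i)$, we may replace $\mu$ by $\mu_\ell$ on the left of \eqref{e:campbell}. The identity is then (CM) with $X=\gamma h_\ell(x)$, which shifts $h_\ell$ by $\gamma k_\ell(x,\cdot)$. The monotone class theorem extends it to all $F$.

Finally, \eqref{e:campbell} determines $\E[G(h)\mu(u)]$ for all bounded $G$ and continuous $u$. It therefore determines $\mu$ almost surely as a function of $h$.
\end{proof}

\subsection{Negative moments}\label{s:neg}

\begin{proof}[Proof of Theorem~\ref{t:lqg} $(iii)$ for $p=-q<0$]
For $\ell<L$ put
\[
W=\frac1{\vol(A)}\int_A\exp\Big(\gamma(h_L-h_\ell)(x)-\frac{\gamma^2}2(k_L-k_\ell)(x,x)\Big)\,dx .
\]
Then $\E W=1$ and $\vol(A)\,(W-1)=\E[\mu_L(A)-\mu_\ell(A)\mid\xi_{\ell+1},\dots,\xi_L]$. By $(i)$ we can thus fix $\ell$ so large that
\[
\E|W-1|\le\tfrac14e^{-4q}\qquad\text{for all }L>\ell .
\]

By H\"older's inequality, $\log W$ is a convex function of $(\xi_{\ell+1},\dots,\xi_L)$. By (LC), applied to its sublevel sets, $\Lambda(t)=\Prob[\log W\le t]$ is log-concave. Markov's inequality gives $\Lambda(1)\ge\frac12$ and $\Lambda(-1)\le\frac12e^{-4q}$. For $s>1$, write $-1=(1-\frac1s)\cdot1+\frac1s(1-2s)$. Then
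\[
\tfrac12e^{-4q}\ge\Lambda(-1)\ge\Lambda(1)^{1-1/s}\Lambda(1-2s)^{1/s}\ge\tfrac12\Lambda(1-2s)^{1/s},
\]
that is, $\Lambda(1-2s)\le e^{-4qs}$. It follows that $\Prob[W^{-q}\ge y]\le y^{-2}$ for $y>e^q$, and so $\E[W^{-q}]\le e^q+1$ for all $L>\ell$.

The functions $\psi_1,\dots,\psi_\ell$ are bounded, so
\[
\mu_L(A)\ge\vol(A)\;W\,\exp\Big(-C_\ell\big(1+|\xi_1|+\dots+|\xi_\ell|\big)\Big).
\]
The last factor is independent of $W$ and has moments of all orders. Hence $\sup_L\E[\mu_L(A)^{-q}]<\infty$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{Rough shifts and polar sets}

\begin{proof}[Proof of Theorem~\ref{t:lqg} $(iv)$]
Choose $\beta>0$ with $\gamma_*=\sqrt{\gamma^2+\beta^2}<\sqrt{2n}$, and $p\in(1,2n/\gamma_*^2)$. Let $\check h$ be an independent copy of $h$, with coefficients $\check\xi_j$, law $\check\Prob$ and expectation $\check\E$. Then $h_*=(\gamma h+\beta\check h)/\gamma_*$ is co-polyharmonic. Put $Y_\ell=\mu_\ell^{\gamma_*h_*}$.

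Every $\phi\in\mathring H^{n/2}$ can be written as $\sum_{j\ge1}c_j\nu_j^{-1/2}\psi_j$ with $\sum c_j^2=\form(\phi,\phi)$. By (CM),
\[
\mu_\ell^{\gamma(h+\phi)}(u)=\check\E\big[D_\phi\,Y_\ell(u)\big],\qquad D_\phi=\exp\Big(\frac\gamma\beta\sum_jc_j\check\xi_j-\frac{\gamma^2}{2\beta^2}\sum_jc_j^2\Big).
\]
By $(i)$, \eqref{e:balls}, Doob's inequality and Fubini's theorem, almost every $h$ has the following two properties: $Y_\ell$ converges weakly to some $Y$ for $\check\Prob$-almost every $\check h$, and $\sup_\ell Y_\ell(M)\in L^p(\check\Prob)$. Fix such an $h$. By dominated convergence,
\[
\mu^{\gamma(h+\phi)}(u)=\check\E\big[D_\phi\,Y(u)\big]\qquad\text{for all }\phi\in\mathring H^{n/2},\ u\in\mathcal C(M).
\]
This expression is continuous in $\phi$ and bounded on bounded sets, because $\phi\mapsto D_\phi\in L^{p/(p-1)}(\check\Prob)$ is.

For smooth grounded $\phi$ with $\form(\phi,\phi)\le1$, formula \eqref{e:shift} now gives
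\[
\gamma^2\mu(\phi^2)\le\mu(e^{\gamma\phi}+e^{-\gamma\phi})\le C(h).
\]
This yields the bounded extension $\phi\mapsto\tilde\phi$. For general $\phi$, the functions $e^{\gamma\phi_\ell}$ converge to $e^{\gamma\tilde\phi}$ in $\mu$-measure. They are bounded in $L^2(\mu)$, since $\mu(e^{2\gamma\phi_\ell})=\mu^{\gamma(h+2\phi_\ell)}(M)$. So they converge in $L^1(\mu)$, and we may pass to the limit in $\mu^{\gamma(h+\phi_\ell)}=e^{\gamma\phi_\ell}\mu$.
\end{proof}

Let $G_s\ge0$ be the kernel of $\mathsf G_s=(1-\Delta)^{-s}$. The $H^s$-capacity of a set $E$ is
\[
\inf\big\{\|f\|_{L^2}^2:\ f\ge0,\ \mathsf G_{s/2}f\ge1\text{ on }E\big\}.
\]
We use the textbook bound $G_s\le C\,d^{-\beta}$ for $\beta>\max(n-2s,0)$. It follows by integrating the usual Gaussian upper bound for the heat kernel.

\begin{proof}[Proof of Theorem~\ref{t:lqg} $(v)$]
Let $0<\beta<n-\gamma^2/2$ and $U_\beta(x)=\int d(x,y)^{-\beta}\,d\mu(y)$. Choose $p\in(1,2]$ with $\kappa=n-\gamma^2p/2>\beta$. For $z\in B_t(x)$ we have $B_t(x)\subset B_{2t}(z)$. Averaging over such $z$ and using \eqref{e:balls} for $\mu$, we get for $t\le R$
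\[
\E\int\mu(B_t(x))^{p-1}\,d\mu(x)\le Ct^{-n}\int\E\big[\mu(B_{2t}(z))^p\big]\,dz\le C\,t^{(p-1)\kappa}.
\]
Also $U_\beta(x)\le C\sum_tt^{-\beta}\mu(B_t(x))$, where $t$ runs through $R,R/2,R/4,\dots$. Since $p-1\le1$, it follows that $\E\int U_\beta^{p-1}\,d\mu<\infty$. So almost surely $U_\beta<\infty$ holds $\mu$-a.e., for all rational and hence for all $\beta$ in the range.

Given $s>\gamma^2/4$, pick $\beta$ in this range with $\beta>n-2s$. If $\mu(E)>0$, then $E'=E\cap\{U_\beta\le N\}$ has positive mass for some $N$. Whenever $f\ge0$ and $\mathsf G_{s/2}f\ge1$ on $E$,
\[
\mu(E')\le\int_{E'}\mathsf G_{s/2}f\,d\mu\le\|f\|_{L^2}\Big(\iint_{E'\times E'}G_s\,d\mu\,d\mu\Big)^{1/2}\le\|f\|_{L^2}\big(CN\mu(E')\big)^{1/2}.
\]
Thus $E$ has positive capacity.
\end{proof}

A subsequence of $(\phi_\ell)$ converges outside an $H^{n/2}$-polar set. By $(v)$, the function $\tilde\phi$ in $(iv)$ is therefore the quasi-continuous version of $\phi$.

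\subsection{Conformal quasi-invariance}

The \emph{adjusted} measure is $\bar\mu_g^{\gamma f}=e^{\gamma^2r_g/2}\,\mu_g^{\gamma f}$. Recall the notation \eqref{e:notation}.

\begin{theorem}\label{t:conf}
Let $\zeta=\av h_{g'}$ and $h'=h-\zeta$. Almost surely,
\[
\mu_{g'}^{\gamma h'}=e^{-\gamma\zeta+n\varphi+\frac{\gamma^2}2\bar\varphi}\,\mu_g^{\gamma h},\qquad
\bar\mu_{g'}^{\gamma h'}=e^{-\gamma\zeta+(n+\frac{\gamma^2}2)\varphi}\,\bar\mu_g^{\gamma h}.
\]
Consequently, for $\widehat\bnu_g$-almost every $f$,
\begin{equation}\label{e:ungrounded}
\mu_{g'}^{\gamma f}=e^{n\varphi+\frac{\gamma^2}2\bar\varphi}\,\mu_g^{\gamma f},\qquad
\bar\mu_{g'}^{\gamma f}=e^{(n+\frac{\gamma^2}2)\varphi}\,\bar\mu_g^{\gamma f}.
\end{equation}
\end{theorem}

\begin{proof}
The variable $\zeta=\pair h\omega_g$ has variance $\sigma^2$, and $\E[\zeta h]=b$. Apply first \eqref{e:campbell}, and then (CM) with $X=-\gamma\zeta$ together with Lemma~\ref{l:kernel}:
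\begin{align*}
\E\int F(h',x)\,e^{-\gamma\zeta}\,d\mu_g^{\gamma h}(x)
&=\int e^{-\gamma^2b(x)}\,\E\big[e^{-\gamma\zeta}F\big(h'+\gamma\pi_{g'}k_g(x,\cdot),x\big)\big]\,d\vol_g(x)\\
&=\int e^{-\gamma^2\bar\varphi(x)/2}\,\E\big[F\big(h'+\gamma k_{g'}(x,\cdot),x\big)\big]\,d\vol_g(x).
\end{align*}
Hence $e^{-\gamma\zeta+n\varphi+\gamma^2\bar\varphi/2}\mu_g^{\gamma h}$ satisfies the Campbell formula for $(g',h')$. It is a Borel function of $h'$, because $h=\pi_gh'$. Uniqueness in Theorem~\ref{t:lqg}~$(ii)$ gives the first formula.

The second formula follows from $r_{g'}=r_g+\varphi-\bar\varphi$. For \eqref{e:ungrounded}, write $f=h+a=h'+\zeta+a$ and use \eqref{e:shift} with constant shifts.
\end{proof}

\begin{remark}
By Theorem~\ref{t:lqg}~$(ii)$, the measure does not depend on the choice of eigenbasis, up to null sets. All objects are therefore natural under isometries, and every transformation rule in this paper extends to conformal diffeomorphisms between manifolds.
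\end{remark}

\section{The Polyakov--Liouville measure}\label{s:PL}

Let $0<\gamma<\sqrt{2n}$, $m>0$ and $\Theta,\Theta^*\in\R$. Put $J_g=\Theta Q_g+\Theta^*/\vol_g(M)$ and
\[
d\bnu_g^*(f)=\exp\big(-\pair f{J_g}_g-m\,\mathcal M_g(f)\big)\,d\widehat\bnu_g(f).
\]
In the \emph{plain} case, $\mathcal M_g(f)=\mu_g^{\gamma f}(M)$. In the \emph{adjusted} case, $\mathcal M_g(f)=\bar\mu_g^{\gamma f}(M)$ and $\Theta^*=0$. The measures $\boldsymbol\pi_g$ and $\boldsymbol{\bar\pi}_g$ of \cite{DHKS} are constant multiples of these two measures.

\begin{theorem}\label{t:finite}
If $\Theta\int Q_g\,d\vol_g+\Theta^*<0$, then $\bnu_g^*$ is a finite nonzero measure in both cases.
\end{theorem}

\begin{proof}
Let $q=-\gamma^{-1}\int J_g\,d\vol_g>0$. By \eqref{e:shift}, $\mathcal M_g(h+a)=e^{\gamma a}\mathcal M_g(h)$. Integrating over $a$ shows that the total mass is
\[
\gamma^{-1}\,\Gamma(q)\,m^{-q}\;\E\big[e^{-\pair h{J_g}}\,\mathcal M_g(h)^{-q}\big].
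\]
This is positive. It is finite by the Cauchy--Schwarz inequality, Theorem~\ref{t:lqg}~$(iii)$ and the boundedness of $r_g$.
\end{proof}

\begin{theorem}\label{t:anomaly}
With the following choices and $Tf=f-\Phi$, we have $\bnu^*_{g'}=Z\cdot T_*\bnu^*_g$.
\begin{enumerate}[$(i)$]
\item In the adjusted case, $\Theta=a_n\big(\frac n\gamma+\frac\gamma2\big)$, $\Phi=\big(\frac n\gamma+\frac\gamma2\big)\varphi$, and
\[
\log Z=\Big(\frac n\gamma+\frac\gamma2\Big)^2\Big[\frac12\form(\varphi,\varphi)+a_n\int\varphi\,Q_g\,d\vol_g\Big].
\]
\item In the plain case, $\Theta=a_n\frac n\gamma$, $\Theta^*=\gamma$, $\Phi=\frac n\gamma\varphi+\frac\gamma2\bar\varphi$, and
\[
\log Z=\Theta\int\Phi\,Q_g\,d\vol_g+n\av\varphi_{g'}+\frac{n^2}{2\gamma^2}\form(\varphi,\varphi).
\]
\end{enumerate}
In particular, when the measures are finite, $T$ maps the normalization of $\bnu_g^*$ to that of $\bnu_{g'}^*$.
\end{theorem}

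\begin{proof}
In both cases, \eqref{e:ungrounded} and \eqref{e:shift} give $\mathcal M_{g'}(f)=\mathcal M_g(f+\Phi)$ almost everywhere. By \eqref{e:cov} and \eqref{e:notation},
\[
e^{n\varphi}J_{g'}=J_g+\frac\Theta{a_n}\pp_g\varphi+\Theta^*\pp_gb=J_g+\pp_g\Phi .
\]
Using $\widehat\bnu_{g'}=\widehat\bnu_g$ and then \eqref{e:girsanov}, we obtain for measurable $F\ge0$
\begin{align*}
\int F\,d\bnu^*_{g'}
&=\int F(f)\,e^{-\pair f{J_g+\pp_g\Phi}_g-m\mathcal M_g(f+\Phi)}\,d\widehat\bnu_g(f)\\
&=e^{\pair\Phi{J_g}_g+\form(\Phi,\Phi)/2}\int F(f-\Phi)\,d\bnu_g^*(f).
\end{align*}
Thus $\log Z=\pair\Phi{J_g}_g+\frac12\form(\Phi,\Phi)$. In the adjusted case this is the stated formula.

In the plain case, $\Phi=\frac n\gamma\varphi+\gamma b-\frac\gamma2\sigma^2$ with $\av b_g=0$. Moreover $\form(b,b)=\sigma^2$ and $\form(\varphi,b)=\av\varphi_{g'}-\av\varphi_g$. Therefore
\begin{align*}
\pair\Phi{J_g}_g&=\Theta\int\Phi\,Q_g\,d\vol_g+n\av\varphi_g-\frac{\gamma^2\sigma^2}2,\\
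\frac12\form(\Phi,\Phi)&=\frac{n^2}{2\gamma^2}\form(\varphi,\varphi)+n\av\varphi_{g'}-n\av\varphi_g+\frac{\gamma^2\sigma^2}2 .
\end{align*}
Adding the two lines completes the proof.
\end{proof}

\end{document}
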